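\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ui}{[0,1]}

\title[A decimal proof of the dichotomy for progressions]{A decimal proof of the dichotomy\\ for arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boshernitzan and Chaika showed that a Borel set $S\subset\ui$ behaves in one of two ways under homeomorphisms of $\ui$:
\begin{itemize}
\item if $S$ is meager, some image of $S$ has no $3$-term arithmetic progression;
\item otherwise, every image of $S$ has arbitrarily long arithmetic progressions.
\end{itemize}
We give a short proof. The homeomorphism in the first case is $9\sum 10^{-n}f_n$, where the $f_n$ are Cantor staircases, and a progression is ruled out by the parity of one decimal digit.
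\end{abstract}

\maketitle

\section{Definitions}

An AP (arithmetic progression) of length $n\geq3$ is a set of reals $\{x+kd\mid 0\leq k<n\}$ with $d>0$. As in \cite{BC}, a set of reals is FAP (free of APs) if it contains no AP of length $3$, and RAP (rich in APs) if it contains APs of every length. We write $\HH$ for the group of homeomorphisms of $\ui$. A set is \emph{nowhere dense} if every interval has a subinterval missing it, and \emph{meager} if countably many nowhere dense sets cover it. All intervals are understood to have positive length.

Our purpose is to give a simple proof of the following result.

\begin{thm}[Boshernitzan and Chaika \cite{BC}]\label{thm:main}
Every Borel set $S\subset\ui$ has exactly one of these two properties:
\begin{enumerate}
\item $\phi(S)$ is FAP for some $\phi\in\HH$;
\item $\phi(S)$ is RAP for all $\phi\in\HH$.
\end{enumerate}
It has the first property precisely when it is meager.
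\end{thm}

We use two textbook facts. No interval is meager (Baire's theorem), and the symmetric difference of any Borel set with a suitable open set is meager \cite[Proposition 8.22]{Kec}. They give the easy half of the theorem by the standard argument, which is also the one indicated in \cite{BC}.

\begin{prop}\label{prop:rap}
A Borel set $A\subset\R$ which is not meager is RAP.
\end{prop}

\begin{proof}
There is an interval $(a,b)$ for which $M=(a,b)\setminus A$ is meager. Given $n$, put $d=(b-a)/n$ and choose $x\in(a,a+d)$ outside the meager set $\bigcup_{k=0}^{n-1}(M-kd)$. Then $x+kd\in A$ for $0\leq k<n$.
\end{proof}

See McDonald and Taylor \cite{MT} for infinite configurations in such sets. The substance of Theorem~\ref{thm:main} lies in its other half.

\begin{prop}\label{prop:meag}
If $C\subset\ui$ is meager, then $\phi(C)$ is FAP for some $\phi\in\HH$.
\end{prop}

The two propositions imply Theorem~\ref{thm:main}. Indeed, (1) and (2) exclude each other. If $S$ is meager, Proposition~\ref{prop:meag} gives (1). If it is not, then each $\phi(S)$ is Borel and not meager, and Proposition~\ref{prop:rap} gives (2).

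In \cite{BC}, Proposition~\ref{prop:meag} is proved by a category argument in a space of monotone functions, like the one that carries a meager set to a null set \cite[Chapter 13]{Ox}. One lemma destroys the APs of step at least $\varepsilon$ by squeezing a nowhere dense set close to a finite FAP set. A second shows that small perturbations create no APs of step greater than $2\varepsilon$. We keep from \cite{BC} the idea of letting $\phi$ grow in the gaps of an increasing sequence of nowhere dense sets. However, we write $\phi$ down as a single series, whose terms are chosen independently of one another and with no reference to APs. Neither of the two lemmas, nor the function space, is then needed.

The ingredients are classical. Adding up Cantor staircases is a familiar way to build strictly increasing singular functions. That numbers with digits $0$ and $1$ avoid APs, because they add without carrying, goes back at least to the base $3$ example in Erd\H{o}s and Tur\'an \cite{ET}. What we observe is that, at each point of $C$, the values of the staircases can be made to be \emph{all but finitely many} of the digits of their weighted sum, and that this is enough.

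Sections \ref{sec:prop} and \ref{sec:lem} complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:gen} is a supplement. It recovers, in a stronger form, the further result of \cite{BC} that a generic increasing $\phi$ works in Proposition~\ref{prop:meag}.

\section{Proof of Proposition \ref{prop:meag}}\label{sec:prop}

Closures and finite unions of nowhere dense sets are nowhere dense. So, after enlarging $C$, we may assume from now on that
\[
C=\bigcup_{m\geq1}C_m,\qquad C_1\subset C_2\subset\dots\subset\ui,
\]
with each $C_m$ compact and nowhere dense. The lemma below is the usual construction of Cantor's staircase, carried out in the gaps of these sets. We write out its proof in Section~\ref{sec:lem}.

\begin{lem}\label{lem:stair}
Let $J=(a,b)\subset\ui$ and $n\geq1$. There is a continuous non-decreasing $f\colon\ui\to\ui$, equal to $0$ on $[0,a]$ and to $1$ on $[b,1]$, such that
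\begin{equation}\label{eq:dyadic}
2^kf(t)\in\Z\qquad\text{for all $k\geq0$ and $t\in C_{n+k}$.}
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:meag} from Lemma \ref{lem:stair}]
List the open subintervals of $\ui$ with rational endpoints as $J_1,J_2,\dots$. Let $f_n$ be given by the lemma for $J_n$ and $n$, and put
\[
F=\sum_{n=1}^\infty 10^{-n}f_n .
\]
The series converges uniformly, so $F$ is continuous, with $F(0)=0$ and $F(1)=1/9$. If $0\leq x<z\leq1$, then $(x,z)$ contains infinitely many $J_n$, whence
\begin{equation}\label{eq:sep}
f_n(x)=0\ \text{ and }\ f_n(z)=1\qquad\text{for infinitely many $n$.}
\end{equation}
In particular $F$ is strictly increasing, and $\phi=9F$ belongs to $\HH$.

Let $t\in C_m$. For $n\leq m$, the number $10^{m-n}f_n(t)$ is an integer, by \eqref{eq:dyadic} with $k=m-n$. Thus the first $m$ terms of $F(t)$ add up to a multiple of $10^{-m}$. For $n>m$ we have $t\in C_n$, so $f_n(t)\in\{0,1\}$, by \eqref{eq:dyadic} with $k=0$. Therefore
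\begin{equation}\label{eq:digit}
\text{for $n>m$, the $n$th decimal digit of $F(t)$ is $f_n(t)\in\{0,1\}$.}
\end{equation}

Now let $x<y<z$ be points of $C$. Choose $m$ with $x,y,z\in C_m$, and then $n>m$ as in \eqref{eq:sep}. By \eqref{eq:digit}, the sums $F(x)+F(z)$ and $F(y)+F(y)$ involve no carrying beyond the $m$th place. Their digits there are at most $2$, so neither expansion ends in nines. The $n$th digit of the first sum is $1$, and that of the second is even. Hence $F(x)+F(z)\neq2F(y)$, and $\phi(C)$ is FAP.
\end{proof}

\section{Proof of Lemma \ref{lem:stair}}\label{sec:lem}

Choose a closed interval $K_0\subset J$ missing $C_n$. Given a union $K_k$ of $2^k$ disjoint closed intervals, form $K_{k+1}$ by replacing each of them with two disjoint closed subintervals missing $C_{n+k+1}$. These choices are possible because the sets $C_m$ are nowhere dense.

Let $g_k\colon\ui\to\ui$ be the continuous function which vanishes at $0$, rises linearly by $2^{-k}$ across each interval of $K_k$, and is locally constant off $K_k$. For $l\geq k$, the function $g_l$ also rises by $2^{-k}$ across each interval of $K_k$ and is locally constant off $K_k$. Hence
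\[
g_l=g_k\ \text{ off }K_k,\qquad |g_l-g_k|\leq2^{-k}\ \text{ on }K_k .
\]
So the $g_k$ converge uniformly to a continuous non-decreasing function $f$, and $f=g_k$ off $K_k$. Taking $k=0$ gives $f=0$ on $[0,a]$ and $f=1$ on $[b,1]$. Finally, a point $t\in C_{n+k}$ lies off $K_k$, so $2^kf(t)$ is the number of intervals of $K_k$ to the left of $t$. This proves the lemma, and with it Theorem~\ref{thm:main}. \qed

\section{A stronger version of Proposition \ref{prop:meag}}\label{sec:gen}

Let $\HH^+$ be the set of increasing $\phi\in\HH$, with the metric given by the supremum norm. Proposition~3 of \cite{BC} says that $\phi(C)$ is FAP for a residual set of $\phi\in\HH^+$. The next statement implies this, since the relation $u-2v+w=0$ satisfied by an AP remains non-trivial when a term $u=0$ is dropped.

\begin{prop}\label{prop:gen}
If $C\subset\ui$ is meager, then $\phi(C\setminus\{0\})$ is linearly independent over $\Q$ for all $\phi$ in a dense $G_\delta$ subset of $\HH^+$.
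\end{prop}

We replace the weights $10^{-n}$ by $1/n!$ and imitate Fourier's proof that $e$ is irrational. Rapidly convergent series have supplied large independent sets since von Neumann \cite{vN}, and factorial series are used for this purpose by Schlage-Puchta \cite[Theorem 1]{SP}. For independent sets obtained by category, see Mycielski \cite{My}.

\begin{proof}
We keep the notation of Section~\ref{sec:prop} and put $x_0=0$. Fix $m,s\geq1$ and non-zero integers $c_1,\dots,c_s$. The tuples $(x_1,\dots,x_s)\in C_m^s$ with $x_i-x_{i-1}\geq1/m$ for $1\leq i\leq s$ form a compact set. So the $\phi\in\HH^+$ with $\sum c_i\phi(x_i)\neq0$ for all these tuples form an open set. The intersection of these countably many open sets consists exactly of the $\phi$ for which $\phi(C\setminus\{0\})$ is independent. We must show that it is dense.

Let $g\in\HH^+$ and let $r$ be a positive integer. Apply Lemma~\ref{lem:stair}, with $n=1$, to each of the intervals $\{t\mid j-1<rg(t)<j\}$, $1\leq j\leq r$, and let $h$ be the sum of the $r$ resulting functions. Then $h(C)\subset\Q$ and $\|h-rg\|\leq1$. Put
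\[
\phi=\frac1{r+e-1}\Bigl(h+\sum_{n=1}^\infty\frac{f_n}{n!}\Bigr).
\]
By \eqref{eq:sep}, $\phi\in\HH^+$. Since $\|f_n-g\|\leq1$ for each $n$, we have $\|\phi-g\|\leq e/(r+e-1)$, which tends to $0$ as $r\to\infty$.

Suppose that $\sum c_i\phi(x_i)=0$ for some points $0<x_1<\dots<x_s$ of $C$ and non-zero integers $c_i$. Put $a_n=\sum c_if_n(x_i)$ and $B=\sum|c_i|$. Then $|a_n|\leq B$, every $a_n$ is rational, and all but finitely many are integers. Also $q=\sum a_n/n!=-\sum c_ih(x_i)$ is rational. Hence
\[
T_N=(N-1)!\sum_{n\geq N}\frac{a_n}{n!}=(N-1)!\Bigl(q-\sum_{n<N}\frac{a_n}{n!}\Bigr)
\]
is an integer for all large $N$. On the other hand,
\[
|NT_N-a_N|\leq B\sum_{k\geq1}(N+1)^{-k}=\frac BN ,
\]
and $a_N=c_s\neq0$ for the infinitely many $N$ with $J_N\subset(x_{s-1},x_s)$. For large $N$ of this kind we get $0<|T_N|<1$, a contradiction.
\end{proof}

\end{document}
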